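# A short proof of the universal Chern–Weil theorem for infinite-dimensional Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savelyev constructed a universal Chern–Weil homomorphism of differential graded algebras for regular Lie groups modelled on locally convex spaces. We give a short proof of his theorem in all three of its formulations. We enlarge the simplicial set of connection forms on simplices so that continuous gauge transformations act on it, and show that every boundary in the enlarged set can be filled. Existence, uniqueness and naturality then follow from one induction over skeleta. The proof does not need regularity, and the statements about Milnor's $BG$ are proved in ZFC.

## 1. Introduction

### Conventions

Throughout, $G$ is a Lie group modelled on a Hausdorff locally convex space, with Lie algebra $\mathfrak g$ (see [Ne]). We write $\mathcal I(G)$ for the algebra of continuous, symmetric, $\mathrm{Ad}$-invariant multilinear forms on $\mathfrak g$. A $k$-linear form has degree $2k$, and the differential is zero. A *dg map* is a homomorphism of differential graded algebras. A *bundle* is a locally trivial principal right $G$-bundle. The letter $Y$ denotes a finite-dimensional smooth manifold.

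A map or form on the simplex $\Delta^n$ is *smooth* if it locally extends smoothly to open subsets of the affine span. We write $SB$ for the singular simplicial set of a space $B$, and $S^\infty M$ for the simplicial set of smooth simplices of a manifold $M$.

A *form* on a simplicial set $X$ is a family of smooth forms $\eta_x$ on $\Delta^n$, for $x\in X_n$, with $\eta_{\alpha^*x}=\alpha^*\eta_x$ for all simplicial operators $\alpha$. These forms make up a dg algebra $\Omega(X)$. The Whitney–Sullivan algebra of a space is $A(B)=\Omega(SB)$. Pulling ordinary forms back to simplices gives a dg map $\Theta:\Omega(Y)\to\Omega(S^\infty Y)$.

Put $I=S^\infty[0,1]$, which contains the standard simplicial interval $\Delta[1]$. As in [Sa], two dg maps into $\Omega(X)$ are *homotopic*, written $\simeq$, if they are the two end restrictions of a dg map into $\Omega(X\times I)$.

For a connection $\omega$ on a smooth bundle over $Y$, we write $cw_\omega:\mathcal I(G)\to\Omega(Y)$ for the usual Chern–Weil map.

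### Known results

For finite-dimensional $G$ the universal homomorphism $\mathcal I(G)\to H^*(BG;\mathbb R)$ is classical [Bo, Du]. Particular infinite-dimensional groups were studied by Reznikov [Re] and Casals–Spáčil [CS], among others.

The general theorem is due to Savelyev [Sa]. For Milnor regular $G$ he proves it in three forms:

* a homomorphism $\mathcal I(G)\to H^*(BG;\mathbb R)$ that induces the Chern–Weil classes of all smooth bundles (his Theorem 1.1);
* a lift to a dg map $\mathcal I(G)\to A(BG)$, natural up to homotopy, when $G$ has the homotopy type of a CW complex (Theorem 1.2);
* a universal dg map $\mathcal I(G)\to\Omega(BG^{\mathcal U})$, where $BG^{\mathcal U}$ is a Kan complex that models $BG$ and depends on a Grothendieck universe $\mathcal U$ (Theorem 1.4 and Section 8).

The dg statements do not follow formally from the cohomological one, because $\mathcal I(G)$ need not be free. I know of no other complete proof of them.

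There is related work in diffeology. Magnot–Watts [MW] construct connections using Milnor's bundle, and Oh–Tanaka [OT] and Kihara [Ki] compare smooth and continuous singular complexes. None of this theory is needed below.

### Statements

**Theorem A.** *Let $G$ be any locally convex Lie group. Every topological bundle $E\to B$, over any space $B$, has a dg map*
$$cw_E:\mathcal I(G)\to A(B),$$
*canonical up to homotopy, with the following properties.*

1. *Let $\varphi:G\to G'$ be a smooth homomorphism and $E'\to B'$ a $G'$-bundle. If $f:B\to B'$ is covered by a continuous $\varphi$-equivariant map $E\to E'$, then $f^*\circ cw_{E'}\simeq cw_E\circ\varphi^*$.*
2. *Let $P\to Y$ be a smooth bundle with connection $\omega$. If $f:Y\to B$ is covered by a continuous bundle map $P\to E$, then $(f^*\circ cw_E)|_{S^\infty Y}\simeq\Theta\circ cw_\omega$.*
3. *For Milnor's bundle, $cw=cw_{EG}$ lifts an algebra homomorphism $hcw:\mathcal I(G)\to H^*(BG;\mathbb R)$. If $f:Y\to BG$ classifies a smooth bundle $P$, then $f^*\circ hcw$ is the cohomological Chern–Weil homomorphism of $P$.*

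The objects in the next theorem are recalled in Section 5.

**Theorem B.** *Let $G$ be any locally convex Lie group, and let $\mathcal U$ be a Grothendieck universe containing $G$ and the simplices.*

1. *The bundle $EG^{\mathcal U}\to BG^{\mathcal U}$ has connections. Each connection $D$ gives a dg map $cw^D:\mathcal I(G)\to\Omega(BG^{\mathcal U})$, and any two of these maps are homotopic.*
2. *Let $P\to Y$ be a $\mathcal U$-small smooth bundle with connection $\omega$ and classifying map $f_P:S^\infty Y\to BG^{\mathcal U}$. Then $f_P^*\circ cw^D\simeq\Theta\circ cw_\omega$.*
3. *$BG^{\mathcal U}$ is a Kan complex. There is a simplicial homotopy equivalence $\varepsilon:BG^{\mathcal U}\to S(BG)$ with $\varepsilon^*\circ cw\simeq cw^D$. Up to homotopy, $\varepsilon$ is canonical and compatible with enlarging $\mathcal U$. In particular, $|BG^{\mathcal U}|\to BG$ is a weak equivalence.*

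### What is new

Theorems A and B contain the three results of [Sa] listed above. The main contribution is the proof.

The argument in [Sa] develops smooth simplicial sets and proves gluing and classification theorems for bundles over them. It then identifies the homotopy groups of $BG^{\mathcal U}$ using changes of universe and the Müller–Wockel smoothing theorems [MüW]. All of these steps are avoided here. Theorem A needs no auxiliary model of $BG$, and the only approximation result required, Lemma 3, is proved in two paragraphs.

Three hypotheses also disappear. Regularity is unnecessary, as suggested in [Sa, Remark 7.1]. So is the CW hypothesis. Theorem A uses no universes, which answers the question in [Sa, Remark 1.3].

Several ingredients are familiar. Treating $\mathfrak g$-valued 1-forms modulo gauge transformations as a universal object is the viewpoint of Freed–Hopkins [FH]. Such forms on simplices appear in [FSS], and simplexwise connections appear in [Du, Sa]. The simplicial group $S^\infty G$ is a standard model of $G$; see [Na] for a recent use. Lemma 1 is the usual argument for universal simplicial bundles, Lemma 2 is the vector-valued Whitney–Sullivan extension lemma, and Lemmas 3 and 5 are standard in substance. The simplification comes from the complex $Q$ of Section 4, together with Proposition 4 and Lemma 7.

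### Textbook facts used

**(F1)** A simplicial group is a Kan complex (Moore). The quotient of a Kan complex by a degreewise free action of a simplicial group is a Kan complex. The map $|SB|\to B$ is a weak equivalence. See [Ma, §§7, 16–18].

**(F2)** Topological bundles over a simplex are trivial. Milnor's $EG\to BG$ is a bundle with weakly contractible total space [Mi].

**(F3)** Integration induces a natural algebra isomorphism $H^*(\Omega(X))\cong H^*(X;\mathbb R)$. Restriction $H^*(SY;\mathbb R)\to H^*(S^\infty Y;\mathbb R)$ is an isomorphism, and under these identifications $\Theta$ induces the de Rham isomorphism. See [Su] and [Du, Chapters 1–2]. This fact is used only for Theorem A(3).

## 2. Fillable complexes

For $n\ge1$, a *boundary* in a simplicial set $Z$ is a map $\partial\Delta[n]\to Z$. Equivalently, it is a list $z_0,\dots,z_n\in Z_{n-1}$ with $d_iz_j=d_{j-1}z_i$ for $i<j$, where there is no condition if $n=1$. Call $Z$ *fillable* if it is nonempty and every boundary has a *filler*, meaning a $z\in Z_n$ with $d_iz=z_i$ for all $i$. For example, $S(EG)$ is fillable by (F2).

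For a simplicial group $\Gamma$, a *$\Gamma$-complex* is a simplicial set with a right $\Gamma$-action. It is *free* if the action is free in each degree. A *$\Gamma$-map* is an equivariant simplicial map.

**Lemma 1.** *Let $F$ be a free $\Gamma$-complex and $Z$ a fillable $\Gamma$-complex. Every $\Gamma$-map from an invariant subcomplex $F'\subset F$ to $Z$ extends to $F$. In particular, $\Gamma$-maps $F\to Z$ exist, and any two are the ends of a $\Gamma$-map $F\times I\to Z$.*

*Proof.* Let $F^n$ be the union of $F'$ and the preimage of the $n$-skeleton of $F/\Gamma$, with $F^{-1}=F'$. Choose a lift $x\in F_n$ of each nondegenerate $n$-simplex of $F/\Gamma$ outside $F'/\Gamma$.

Every simplex of $F/\Gamma$ is uniquely a degeneracy of a nondegenerate simplex. By freeness, every simplex of $F^n$ outside $F^{n-1}$ is therefore uniquely of the form $(\alpha^*x)\gamma$, with $x$ a chosen lift, $\alpha$ surjective and $\gamma\in\Gamma$. So $F^n$ is obtained from $F^{n-1}$ by attaching a copy of $\Delta[n]\times\Gamma$ along $\partial\Delta[n]\times\Gamma$ for each $x$. To extend a $\Gamma$-map from $F^{n-1}$ to $F^n$, send $x$ to a filler of the image of its boundary, or to any vertex if $n=0$.

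For the last assertion, apply this to the pairs $(F,\emptyset)$ and $(F\times I,F\times\{0,1\})$. ∎

Taking $\Gamma$ trivial shows that a fillable simplicial set is a Kan complex.

**Lemma 2.** *For each $q\ge 0$, the simplicial vector space $[n]\mapsto\Omega^q(\Delta^n;\mathfrak g)$ is fillable.*

*Proof.* Let $a_0,\dots,a_n$ be a boundary. By (F1), for each $j$ there is a form $b_j$ on $\Delta^n$ with $d_ib_j=a_i$ for all $i\ne j$. Put $a=\sum_jt_jb_j$, where the $t_j$ are the barycentric coordinates. On the $i$th facet $t_i=0$ and the other $t_j$ sum to $1$. Hence $d_ia=a_i$. ∎

## 3. From smooth to continuous gauge transformations

Consider the simplicial groups
$$L=S^\infty G\ \subset\ K=SG,$$
with pointwise multiplication.

**Lemma 3.** *A continuous map $f:\Delta^n\to G$ that is smooth on each facet is homotopic, relative to $\partial\Delta^n$, to a smooth map.*

*Proof.* The case $n=0$ is trivial. Use a chart to identify an open neighbourhood $U$ of $e$ with a convex open subset of $\mathfrak g$, so that $e$ corresponds to $0$.

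We first show that $L_n$ is dense in the topological group $K_n=C(\Delta^n,G)$, with the compact-open topology. Any continuous $g:\Delta^n\to U$ is uniformly approximated by maps $\sum_j\lambda_j\,g(x_j)$, where $(\lambda_j)$ is a sufficiently fine finite smooth partition of unity and $x_j\in\operatorname{supp}\lambda_j$. These maps are smooth and take values in $U$ by convexity. Thus the closure of $L_n$ is a subgroup containing the identity neighbourhood $C(\Delta^n,U)$, so it is open and closed. It contains the constant maps, and contracting $\Delta^n$ joins every element of $K_n$ to a constant map. Hence the closure is all of $K_n$.

We may therefore choose $h\in L_n$ such that $g=h^{-1}f$ takes values in $U$. The map $g$ is smooth on each facet, so Lemma 2 gives a smooth $v:\Delta^n\to\mathfrak g$ equal to $g$ on $\partial\Delta^n$. Choose a smooth $\chi:\Delta^n\to[0,1]$ that equals $1$ on $\partial\Delta^n$ and vanishes outside the open set $v^{-1}(U)$. By convexity, $u=\chi v$ takes values in $U$, and the straight line in $U$ is a homotopy from $g$ to $u$ relative to $\partial\Delta^n$. Multiplying by $h$ gives a relative homotopy from $f$ to the smooth map $hu$. ∎

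For an $L$-complex $Z$, let $Z\times_LK$ be the quotient of $Z\times K$ by the relation $[zh,k]=[z,hk]$ for $h\in L$. It is a $K$-complex under right multiplication, and it is free if $Z$ is free. The $L$-map $z\mapsto[z,e]$ embeds $Z$ in it and identifies $Z/L$ with $(Z\times_LK)/K$.

**Proposition 4.** *If $Z$ is fillable, then so is $Z\times_LK$.*

*Proof.* First let $Z$ be a point, so that $Z\times_LK$ is the coset complex $L\backslash K$. This is a Kan complex by (F1). Given a boundary $q_0,\dots,q_n$, fill the horn $q_1,\dots,q_n$ by a coset $Lk$. After replacing each $q_i$ by $q_i(d_ik)^{-1}$, we may assume that $q_1,\dots,q_n$ are the trivial coset.

Write $q_0=Lf$ with $f:\Delta^{n-1}\to G$. The relations $d_jq_0=d_0q_{j+1}$ say that $f$ is smooth on each facet. By Lemma 3 there is a smooth $h$ such that $h^{-1}f$ is homotopic to the constant map $e$ relative to $\partial\Delta^{n-1}$. The map $\partial\Delta^n\to G$ equal to $h^{-1}f$ on the $0$th facet and to $e$ on the others is then continuous and null-homotopic. It extends to some $k'\in K_n$, and $Lk'$ is a filler.

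Now let $Z$ be any fillable $L$-complex and $q_0,\dots,q_n$ a boundary in $Z\times_LK$. Its image in $L\backslash K$ has a filler $Lk$. Thus $q_i=[z_i,d_ik]$ for unique $z_i\in Z_{n-1}$. The same uniqueness in degree $n-2$ shows that the $z_i$ form a boundary. If $z$ fills it, then $[z,k]$ fills $q_0,\dots,q_n$. ∎

## 4. Connections and the proof of Theorem A

### Bundles as free complexes

Let $E\to B$ be a topological bundle. By (F2), every singular simplex of $B$ lifts to $E$, and two lifts differ by a unique element of $K$. So $SE$ is a free $K$-complex with $SE/K=SB$.

Likewise, for a smooth bundle $P\to Y$, the complex $S^\infty P$ is a free $L$-complex with quotient $S^\infty Y$. This uses the next lemma. For regular $G$ it follows from parallel transport. We give the usual covering homotopy argument, which works for all $G$.

**Lemma 5.** *Every smooth bundle $P\to\Delta^n$ is smoothly trivial.*

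*Proof.* Place $\Delta^n$ in the closed unit ball of $\mathbb R^n$ with a vertex at $0$. Choose an integer $N$ so large that $P$ is trivial over every open ball of radius $2/N$ in $\Delta^n$. Choose a smooth partition of unity $\lambda_1,\dots,\lambda_m$ with supports of diameter less than $1/N$. For smooth $u:\Delta^n\to[0,1]$, put $r_u(x)=u(x)x$.

Pass from $u=0$ to $u=1$ by adding $\lambda_1/N,\dots,\lambda_m/N$ in turn, $N$ times over. At a step from $u$ to $u'=u+\lambda_j/N$, both functions take values in one interval $[p/N,(p+1)/N]$. So $r_u$ and $r_{u'}$ map a neighbourhood of $\operatorname{supp}\lambda_j$ into one ball of radius $2/N$. A trivialization over that ball identifies $r_u^*P$ with $r_{u'}^*P$ on this neighbourhood. The identification is the identity off $\operatorname{supp}\lambda_j$, so it extends over $\Delta^n$. Hence $P=r_1^*P$ is isomorphic to the trivial bundle $r_0^*P$. ∎

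### The complex $Q$

Let $\mathcal C_n=\Omega^1(\Delta^n;\mathfrak g)$. Gauge transformations
$$a\cdot h=\mathrm{Ad}(h^{-1})a+h^{-1}dh$$
make $\mathcal C$ an $L$-complex. Define
$$Q=\mathcal C\times_LK.$$
One can think of $[a,k]$ as the formal transform of the smooth connection form $a$ by the continuous gauge transformation $k$. By Lemma 2 and Proposition 4, **$Q$ is fillable**.

The curvature $R_a=da+\frac12[a,a]$ satisfies
$$R_{a\cdot h}=\mathrm{Ad}(h^{-1})R_a,\qquad dR_a=[R_a,a].$$
These formulas follow as usual from the Maurer–Cartan equation and the Jacobi identity, which hold for every locally convex Lie group [Ne, Section II].

For an $m$-linear $\rho\in\mathcal I(G)$, define
$$c(\rho)_{[a,k]}=\rho(R_a,\dots,R_a)\in\Omega^{2m}(\Delta^n).$$
This is well defined by the first formula and the invariance of $\rho$, and it commutes with simplicial operators. By the second formula its differential is $m\,\rho([R_a,a],R_a,\dots,R_a)$. This vanishes by the infinitesimal invariance of $\rho$, obtained by differentiating invariance along smooth curves through $e$. Finally, $c$ is multiplicative because 2-forms commute. So
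$$c:\mathcal I(G)\to\Omega(Q)$$
is a dg map with values in $K$-invariant forms.

In [Sa], curvature is defined for regular groups by differentiating holonomy, which gives $R_a$ up to sign. Conventions for signs and normalizations play no role below.

### Connections

Let $\Gamma\to K$ be a homomorphism of simplicial groups, so that $\Gamma$ acts on $Q$. A *connection* on a free $\Gamma$-complex $F$ is a $\Gamma$-map $\theta:F\to Q$. The forms $\theta^*c(\rho)$ are $\Gamma$-invariant, so they descend to give a dg map
$$cw_\theta:\mathcal I(G)\to\Omega(F/\Gamma),\qquad cw_\theta(\rho)_{x\Gamma}=c(\rho)_{\theta(x)}.$$

**Proposition 6.** *Every free $\Gamma$-complex $F$ has a connection, and any two connections give homotopic dg maps. If a map of free complexes $\psi:F_1\to F$ is equivariant along a homomorphism $\Gamma_1\to\Gamma$ and induces $\bar\psi$ on quotients, then $cw_{\theta\psi}=\bar\psi^*\circ cw_\theta$.*

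*Proof.* Since $Q$ is fillable, Lemma 1 gives a connection. It also joins any two connections by a connection on $F\times I$, whose dg map into $\Omega((F/\Gamma)\times I)$ is the required homotopy. The last assertion is immediate from the definition. ∎

An ordinary connection form $\omega$ on a smooth bundle $P\to Y$ satisfies $(sh)^*\omega=(s^*\omega)\cdot h$ for $s\in S^\infty P$ and $h\in L$. So $\theta_\omega(s)=[s^*\omega,e]$ is a connection on the $L$-complex $S^\infty P$. The local formula for Chern–Weil forms says that
$$cw_{\theta_\omega}=\Theta\circ cw_\omega.\tag{$*$}$$

### Proof of Theorem A

Choose a connection $\theta$ on the free $K$-complex $SE$ and put $cw_E=cw_\theta$. By Proposition 6, any two choices give homotopic maps.

(1) Use primes for the objects attached to $G'$ and $E'$. The map
$$\varphi_*:Q\to Q',\qquad [a,k]\mapsto[d\varphi\circ a,\varphi\circ k],$$
is equivariant along $K\to K'$. It pulls $c'(\rho)$ back to $c(\varphi^*\rho)$, because $R_{d\varphi\circ a}=d\varphi\circ R_a$. The composites
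$$SE\to SE'\xrightarrow{\theta'}Q',\qquad SE\xrightarrow{\theta}Q\xrightarrow{\varphi_*}Q'$$
are two $Q'$-valued connections on the free $K$-complex $SE$. Their dg maps are $f^*\circ cw_{E'}$ and $cw_E\circ\varphi^*$, which are therefore homotopic by Proposition 6 for $G'$.

(2) The composite $S^\infty P\to SE\xrightarrow{\theta}Q$ is a connection on the free $L$-complex $S^\infty P$, with dg map $(f^*\circ cw_E)|_{S^\infty Y}$. Compare it with $\theta_\omega$, using Proposition 6 and $(*)$.

(3) Let $hcw(\rho)$ be the class of the closed form $cw(\rho)$. This is an algebra homomorphism by (F3). Homotopic dg maps agree in cohomology, by (F3) and because the two inclusions $X\to X\times I$ are simplicially homotopic. So (2) shows that $f^*hcw(\rho)$ and the de Rham class of $cw_\omega(\rho)$ agree on $S^\infty Y$. By (F3) they are equal. ∎

In particular, (1) gives $(B\varphi)^*\circ cw_{EG'}\simeq cw_{EG}\circ\varphi^*$. Applying (3) to $G=\mathrm{Ham}(M^{2n},\omega_M)$ and the invariant forms $(H_1,\dots,H_k)\mapsto\int_MH_1\cdots H_k\,\omega_M^n$ gives the universal Reznikov classes of [Sa, Corollary 1.5].

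## 5. Savelyev's model and the proof of Theorem B

### Definitions

We recall the definitions of [Sa], with the categorical language unwound. An $n$-simplex $\xi$ of $BG^{\mathcal U}$ consists of:

* a smooth bundle $\xi_\sigma\to\Delta^k$ belonging to $\mathcal U$, for each $k$ and each smooth $\sigma:\Delta^k\to\Delta^n$;
* a smooth bundle map $\xi_{\sigma\tau}\to\xi_\sigma$ over $\tau$, for each such $\sigma$ and each smooth $\tau:\Delta^l\to\Delta^k$, compatibly with identities and composition.

Simplicial operators act by $(\alpha^*\xi)_\sigma=\xi_{\alpha\sigma}$. The same formula for arbitrary smooth $\alpha$ is the smooth structure on $BG^{\mathcal U}$.

The universal bundle $EG^{\mathcal U}$ assigns to $\xi$ the bundle $\xi_{\mathrm{id}}$. A connection $D$ on it is a family of ordinary connections $D_\xi$ on the bundles $\xi_{\mathrm{id}}$ such that, for every simplicial operator $\alpha$, the map $\xi_\alpha\to\xi_{\mathrm{id}}$ pulls $D_\xi$ back to $D_{\alpha^*\xi}$. One sets $cw^D(\rho)_\xi=cw_{D_\xi}(\rho)$.

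The classifying map of a $\mathcal U$-small smooth bundle $P\to Y$ is given by $f_P(y)_\sigma=(y\sigma)^*P$, with the canonical maps between pullbacks.

### The complex of frames

Let $W_n$ be the set of pairs $(\xi,s)$, where $\xi$ is an $n$-simplex of $BG^{\mathcal U}$ and $s$ is a smooth section of $\xi_{\mathrm{id}}$. The section $s$ pulls back along $\xi_\sigma\to\xi_{\mathrm{id}}$ to a smooth section $s_\sigma$ of $\xi_\sigma$. Put
$$\alpha^*(\xi,s)=(\alpha^*\xi,s_\alpha),\qquad(\xi,s)h=(\xi,sh).$$
Then $W$ is a free $L$-complex, and $W/L=BG^{\mathcal U}$ by Lemma 5.

**Lemma 7.** *$W$ is fillable.*

*Proof.* Let $T_k$ be the set of pairs consisting of a smooth bundle over $\Delta^k$ in $\mathcal U$ and a smooth section of it. It contains the product bundle with its unit section.

An element of $W_n$ gives a function $w$ that assigns to each smooth $\sigma:\Delta^k\to\Delta^n$ the element $(\xi_\sigma,s_\sigma)$ of $T_k$. Compatibility with composition forces the map $\xi_{\sigma\tau}\to\xi_\sigma$ to be
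$$s_{\sigma\tau}(t)\,g\longmapsto s_\sigma(\tau(t))\,g.$$
Conversely, for an arbitrary function $w$ of this kind, the formula defines smooth bundle maps compatible with identities and composition. So $W_n$ is the set of *all* such functions, and $(\alpha^*w)(\sigma)=w(\alpha\sigma)$. In particular, $W$ is nonempty.

A boundary $w_0,\dots,w_n$ prescribes $w(\sigma)$ for exactly those $\sigma$ whose image lies in a facet. If the image lies in two facets, then $\sigma$ factors through their common face, and the boundary relations say that the two prescriptions agree. Defining $w$ arbitrarily on the remaining $\sigma$ gives a filler. ∎

### Proof of Theorem B

(1) An ordinary connection on a trivial bundle is determined by its pullback along one section. This pullback can be any $\mathfrak g$-valued 1-form, and it changes by the gauge action when the section changes. Hence
$$\theta_D(\xi,s)=s^*D_\xi$$
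identifies connections $D$ on $EG^{\mathcal U}$ with $L$-maps $W\to\mathcal C$. Such maps exist by Lemmas 1 and 2. Regarding $\mathcal C$ as a subcomplex of $Q$, we have $cw^D=cw_{\theta_D}$. So $cw^D$ is a dg map, and any two such maps are homotopic by Proposition 6.

(2) A smooth simplex of $P$ over $y\in S^\infty Y$ is a smooth section of $y^*P=f_P(y)_{\mathrm{id}}$. This defines an $L$-map $S^\infty P\to W$ covering $f_P$. Its composite with $\theta_D$ is a connection on $S^\infty P$ with dg map $f_P^*\circ cw^D$. Compare it with $\theta_\omega$, using Proposition 6 and $(*)$.

(3) By Lemmas 7 and 1, $W$ is a Kan complex. By (F1), so is $BG^{\mathcal U}=W/L$.

The $K$-complexes $W\times_LK$ and $S(EG)$ are both free. They are both fillable, the first by Lemma 7 and Proposition 4. Lemma 1 gives $K$-maps between them in both directions, and shows that both composites are equivariantly homotopic to the identity. Dividing by $K$ gives a simplicial homotopy equivalence
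$$\varepsilon:BG^{\mathcal U}\to S(BG).$$

The map $\varepsilon$ is covered by an $L$-map $\tilde\varepsilon:W\to S(EG)$. By Lemma 1, any two $L$-maps $W\to S(EG)$ are equivariantly homotopic, so $\varepsilon$ is canonical up to homotopy. This also gives compatibility with a larger universe, since the corresponding $L$-map restricts to one on $W$.

If $\theta$ is the connection on $S(EG)$ that defines $cw$, then Proposition 6 gives
$$\varepsilon^*\circ cw=cw_{\theta\tilde\varepsilon}\simeq cw_{\theta_D}=cw^D.$$

Finally, the adjoint $|BG^{\mathcal U}|\to BG$ of $\varepsilon$ is a weak equivalence by (F1). It is covered by the compatible bundle maps
$$\xi_{\mathrm{id}}\to EG,\qquad s(t)g\mapsto\tilde\varepsilon(\xi,s)(t)g.$$
So it classifies the realization of $EG^{\mathcal U}$, and is the comparison map used in [Sa]. ∎
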